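\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ie}{{\rm i}}
\newcommand{\res}{{\rm res}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Ran}{{\rm Ran}\,}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Gr}{{\rm Gr}_{\rm res}}
\newcommand{\U}{{\rm U}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Rc}{{\mathcal R}}
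\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Sg}{{\mathfrak S}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\hg}{{\mathfrak h}}
\newcommand{\ug}{{\mathfrak u}}

\begin{document}

\title[Symplectic leaves and the restricted unitary group]
{Symplectic leaves, non-integrability, and coadjoint orbits of the
restricted unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the characteristic distribution of the predual of the centrally
extended restricted unitary algebra. It is integrable wherever the central
variable is nonzero. We classify the leaves in that region, and we find all
the strong symplectic leaves of the whole space. When the central variable
vanishes, a generic point lies on no leaf, and a generic coadjoint orbit is
not an integral manifold for any smooth structure. In these senses the
integrability conjecture of Belti\c t\u a, Ratiu and Tumpach is false.
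We also obtain a Lie subgroup of a Banach Lie group whose coset space is not
a smooth homogeneous space.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence of symplectic leaves in the Banach
Lie-Poisson spaces attached to the restricted unitary group $\U_{\res}$.

Banach Lie-Poisson spaces were introduced by Odzijewicz and Ratiu
\cite{OR03}. A finite-dimensional Lie-Poisson space is foliated by the
connected components of its coadjoint orbits. The same holds for preduals of
$W^*$-algebras \cite{BR05}, and Pelletier \cite{Pe12} obtained integrability
for Banach Poisson manifolds whose anchor has a complemented kernel at every
point. The main result of Belti\c t\u a, Ratiu and Tumpach
\cite[Theorems 5.1 and 5.3]{BRT07} says that the characteristic distribution of a
central extension $\tilde\ug_2$ of the Hilbert-Schmidt unitary algebra is
integrable, and that a component of the restricted Grassmannian $\Gr$ is one
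of its strong symplectic leaves. They also realized the components of $\Gr$ as
leaves in the predual $(\tilde\ug_{\res})_*=(\ug_{\res})_*\oplus\R$ of the
extended restricted algebra. That space has since been used as a phase space
for integrable hierarchies \cite{GO10,GT24}, and the realization has been
extended to other Schatten classes \cite{TT26}. One is led to ask how much of
the result on $\tilde\ug_2$ survives there.

\begin{question}\label{Q1}
Which points $(\mu,\gamma)\in(\tilde\ug_{\res})_*$ lie on symplectic leaves,
and which leaves are strongly symplectic?
\end{question}

In Section~\ref{leaves} we show that every point with $\gamma\ne0$ lies on a
symplectic leaf, and we classify these leaves by a spectrum and an index
(Theorem~\ref{classification}). The strong symplectic leaves, at every level
$\gamma$, are those on which the operator $\mu+\gamma d$ of
Notation~\ref{notation} has finite spectrum (Theorem~\ref{strong}). The restricted
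Grassmannian corresponds to the spectrum $\{\pm\ie\gamma\}$.

The hyperplane $\gamma=0$ is the subject of Question~1.2 and Conjecture~3.1
in \cite{BRT07}, where a positive answer to the following is predicted.

\begin{question}\label{Q2}
Is the characteristic distribution of $(\ug_{\res})_*$ integrable, with the
components of the coadjoint orbits as its leaves?
\end{question}

Leaves were constructed in \cite[Section~3]{BRT07} through the operators that are
conjugate under $\U_{\res}$ to block diagonal ones, and in particular through
those of finite rank. We show in Section~\ref{coadj} that the answer is
negative. If $\rho$ lies on a leaf, then the sufficiently small angles between
its eigenspaces and $\Hc_+$ must be square summable (Theorem~\ref{angles}).
This gives an explicit trace class counterexample. It also gives our main
result, Theorem~\ref{main}: all points in the closure of the orbit of
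$(\mu,\gamma)$ lie on leaves if $\gamma\ne0$ or $\mu$ has finite rank, and in
\emph{every} other case a generic point of that closure lies on no leaf.

Here the Hamiltonian vector fields are required to be of class $C^1$ along a
leaf, as they are on any smooth homogeneous space. The obstruction also
applies if one requires local uniqueness of the integral manifold instead.
In Section~\ref{weak} we drop both requirements and prove that there is an
invariant residual subset of $(\ug_{\res})_*$ which meets every integral
manifold in a nowhere dense subset of that manifold (Theorem~\ref{noreg}).
So a generic coadjoint orbit cannot be made into an integral manifold by any
choice of smooth structure. We do not decide whether an irregular and
non-unique integral manifold, lying mostly outside the orbit, might still pass
through a generic point; see Remark~\ref{open}. Section~\ref{pat} draws
consequences for the isotropy groups and shows that the condition on the
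angles is sharp.

\begin{notation}\label{notation}
Let $\Hc=\Hc_+\oplus\Hc_-$ be a separable complex Hilbert space with both
summands infinite-dimensional and with scalar product $(\cdot\mid\cdot)$. Let
$p_\pm$ be the corresponding projections, and put $p=p_-$ and
$d=\ie(p_+-p_-)$. The trace class and the Hilbert-Schmidt class are $\Sg_1$ and
$\Sg_2$, with norms $\|\cdot\|_1$ and $\|\cdot\|_2$. We abbreviate
\begin{align*}
G&=\U_{\res}=\{u\in\U(\Hc)\mid[p,u]\in\Sg_2\},\\
\g&=\ug_{\res}=\{x\in\Bc(\Hc)\mid x^*=-x,\ [p,x]\in\Sg_2\},
  &&\|x\|_{\res}=\|x\|+\|[p,x]\|_2,\\
\g_*&=(\ug_{\res})_*=\{\mu\in\g\mid p_\pm\mu p_\pm\in\Sg_1\}.
\end{align*}
The norm of $\g_*$ is the sum of the trace norms of the diagonal blocks and
of $\|[p,\mu]\|_2$. It dominates $\|\mu\|_2$ and is dominated by a multiple of
$\|\mu\|_1$. The pairing
$\langle\mu,x\rangle=\Tr(p_+\mu xp_++p_-\mu xp_-)$ makes $\g$ the dual of
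$\g_*$. The identity component of $G$ is $G_0$.

We identify $(\mu,\gamma)\in\tilde\g_*:=\g_*\oplus\R$ with the operator
$a=\mu+\gamma d$, and call $\gamma$ its \emph{level}. The Poisson bracket of
\cite[Proposition~2.5]{BRT07} then reads
\[
\{f,g\}(a)=\langle[a,D_\mu f],D_\mu g\rangle .
\]
The affine coadjoint action of $G$ becomes conjugation (up to a sign convention
for $\gamma$), and the characteristic subspace at $a$ is
\[
S_a=\{[x,a]\mid x\in\g\}\subseteq\g_* .
\]
We write $\Oc_a$, $G_a$ and $\g_a$ for the orbit, the isotropy group and the
isotropy algebra of $a$, and $\bar x$ for the class of $x$ in $\g/\g_a$.
\end{notation}

\begin{definition}\label{defleaf}
An \emph{integral manifold} is a smooth Banach manifold $N$ with a smooth
injective map $\iota\colon N\to\tilde\g_*$ such that each $T_v\iota$ is
injective with range $S_{\iota(v)}$. For $x\in\g$ we denote by $V_x$ the unique
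section of $TN$ with
\begin{equation}\label{V}
T_v\iota\,(V_x(v))=[x,\iota(v)].
\end{equation}
These are the restrictions to $N$ of the Hamiltonian vector fields of linear
functions. We call $N$ \emph{regular} if each $V_x$ is of class $C^1$.
A \emph{leaf} is a connected regular integral manifold whose image is maximal.
We call $N$ \emph{locally unique} at $a\in\iota(N)$ if every integral manifold
$(N',\iota')$ through $a$ satisfies $\iota'=\iota\circ\varphi$ near
$\iota'^{-1}(a)$ for some smooth map $\varphi$.
\end{definition}

The level is locally constant on an integral manifold, so at level zero it
makes no difference whether we work in $\g_*$ or in $\tilde\g_*$.

\section{Symplectic leaves in the predual of the extended restricted algebra}
\label{leaves}

This section contains the positive results. We begin by relating leaves to
orbits.

\begin{lemma}\label{basic}
Let $(N,\iota)$ be an integral manifold.
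\begin{itemize}
\item[(i)] For $v\in N$, the map $x\mapsto V_x(v)$ induces an isomorphism of
Banach spaces $\g/\g_{\iota(v)}\to T_vN$.
\item[(ii)] If $N$ is regular and connected, then $\iota(N)$ is contained in
one $G_0$-orbit.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) follows from \eqref{V} by the closed graph and open mapping
theorems. For (ii), work in a chart and write $V(v)$ for the operator
$x\mapsto V_x(v)$. By the uniform boundedness principle, $V$ is locally
Lipschitz in operator norm. Hence for small $x$ the integral curve of $V_x$
starting at $v$ is defined up to time $1$. Its endpoint $\psi(x)$ satisfies
$\iota(\psi(x))=e^x\iota(v)e^{-x}$, and Gronwall's inequality gives
\[
\|\psi(x)-\psi(x')-V(v)(x-x')\|
\le C(\|x\|_{\res}+\|x'\|_{\res})\|x-x'\|_{\res}.
\]
A map which is strictly differentiable at a point, with surjective derivative,
covers a neighborhood of the image of that point \cite{Gr50}. So the preimage
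in $N$ of each $G_0$-orbit is open, and (ii) follows.
\end{proof}

The next statement is the usual way of producing leaves; see
\cite[Theorems 7.3 and 7.4]{OR03} and \cite[Proposition~2.12 and
Remark~3.2]{BRT07}.

\begin{lemma}\label{split}
If $\g_a$ is complemented in $\g$, then $\Oc_a=G/G_a$ is a smooth homogeneous
space and its components are leaves. They carry the invariant weak symplectic
form $\omega_a([x,a],[y,a])=\langle[a,x],y\rangle$.
\end{lemma}

\begin{proof}
An element $u\in G$ close to the identity commutes with $a$ if and only if
$\log u$ does. Thus $G_a$ is a split Lie subgroup, and $G\to G/G_a$ has smooth
local sections. It follows that $uG_a\mapsto uau^{-1}$ defines an integral
manifold. The $V_x$ are the fundamental vector fields of the action, so they
are smooth. The components are maximal by Lemma~\ref{basic}(ii), and $\omega$ is
the orbit symplectic form.
\end{proof}

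The spectrum of $a=\mu+\gamma d$ can accumulate only at $\pm\ie\gamma$, since
$\mu$ is compact. So the eigenprojections $e_j$ of $a$ sum to the identity. As
in \cite{BR05}, we use the contractive projection
\[
E_a(x)=\sum_je_jxe_j
\]
of $\Bc(\Hc)$ onto the commutant of $a$. For $\gamma\neq0$, let $q_a$ be the
spectral projection of $-\ie a/\gamma$ for the interval $(0,\infty)$.

\begin{lemma}\label{gap}
If $\gamma\ne0$, then $q_a-p_+\in\Sg_2$. In particular $W_a:=\Ran q_a$ belongs to
$\Gr$.
\end{lemma}

\begin{proof}
The operator $b=-\ie a/\gamma$ differs from $p_+-p_-$ by an element of $\Sg_2$,
and its essential spectrum is $\{\pm1\}$. Choose a contour which separates the
positive part of the spectrum of $b$ from the rest. The Riesz integrals of $b$
and of $p_+-p_-$ along it are $q_a$ and $p_+$. By the resolvent identity, the
difference of the integrands is a continuous function with values in $\Sg_2$.
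Finally, the projections in $p_++\Sg_2$ are exactly the $up_+u^{-1}$ with
$u\in G$ \cite[Lemma~3.1]{Ca85}.
\end{proof}

\begin{theorem}\label{classification}
Let $\gamma\ne0$.
\begin{itemize}
\item[(i)] Every orbit of level $\gamma$ is a smooth homogeneous space with
complemented isotropy algebra, and its components are symplectic leaves.
\item[(ii)] Every such orbit contains an operator $\gamma d+\nu$ with $\nu$
block diagonal and of trace class.
\item[(iii)] Two points $a,a'$ of level $\gamma$ lie on the same orbit if and
only if they have the same eigenvalues with the same multiplicities. They lie
on the same leaf if and only if, in addition, $W_a$ and $W_{a'}$ lie in the
same component of $\Gr$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The operator $E_a(x)$ commutes with $q_a$, hence
\[
\|[p_+,E_a(x)]\|_2\le2\|p_+-q_a\|_2\,\|x\|.
\]
Thus $E_a$ is a bounded projection of $\g$ onto $\g_a$, and Lemma~\ref{split}
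applies.

(ii) Write $q_a=up_+u^{-1}$ with $u\in G$. Then $u^{-1}au-\gamma d$ belongs to
$\g_*$ and commutes with $p_+$.

(iii) The condition on eigenvalues means that $a'=uau^{-1}$ for some
$u\in\U(\Hc)$. Then $uq_a=q_{a'}u$, so that
\[
[u,p_+]=u(p_+-q_a)+(q_{a'}-p_+)u\in\Sg_2
\]
and $u\in G$. The group $G$ is transitive on $\Gr$, with connected isotropy
groups conjugate to $\U(\Hc_+)\times\U(\Hc_-)$ \cite[Section~7.1]{PS90}. Hence
$u\in G_0$ if and only if $W_{a'}=uW_a$ lies in the component of $W_a$.
\end{proof}

\begin{theorem}\label{strong}
A point $a\in\tilde\g_*$, of any level, lies on a strong symplectic leaf if and
only if its spectrum is finite.
\end{theorem}

\begin{proof}
Assume that the spectrum is finite, and let $j\ne k$. Either one of $e_j,e_k$
has finite rank, or $\gamma\neq0$ and they belong to the eigenvalues
$\pm\ie\gamma$. In the second case $e_jxe_k=\pm e_j[q_a,x]e_k$. In both cases
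$\|e_jxe_k\|_2\le C\|x\|_{\res}$. Therefore $\g=\g_a\oplus\mathfrak m$, where
$\mathfrak m$ is the Hilbert space $\{x\in\g\cap\Sg_2\mid E_a(x)=0\}$, and
Lemma~\ref{split} applies. The operator $x\mapsto[a,x]$ multiplies each of the
finitely many blocks $e_jxe_k$ by a nonzero scalar, so it is invertible on
$\mathfrak m$. Hence the form $\Tr([a,x]y)$ is strongly nondegenerate on
$\mathfrak m$.

If the spectrum is infinite, choose eigenvalues $\alpha_n\ne\beta_n$ with
$\alpha_n-\beta_n\to0$, and corresponding unit eigenvectors $\xi_n,\eta_n$. Put
$x_n=(\cdot\mid\eta_n)\xi_n-(\cdot\mid\xi_n)\eta_n$. Since
$(h\eta_n\mid\xi_n)=0$ for $h\in\g_a$, we have $\|\bar x_n\|\ge1$. On the other
hand $\|[a,x_n]\|_1=2|\alpha_n-\beta_n|\to0$. So the map
$\g/\g_a\to(\g/\g_a)^*$ defined by $\omega_a$ is not bounded below. By
Lemma~\ref{basic}(i), no leaf through $a$ is strongly symplectic.
\end{proof}

\section{Coadjoint orbits that are not leaves}\label{coadj}

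We now turn to Question~\ref{Q2}. An uncomplemented isotropy algebra does not by
itself exclude a leaf, so we first isolate a property that a leaf does force.

\begin{definition}\label{defobs}
A point $\rho\in\g_*$ is \emph{unobstructed} if there is a bounded bilinear map
$c\colon\g\times(\g/\g_\rho)\to\g/\g_\rho$ such that
\[
c(h,\bar y)=\overline{[h,y]}\qquad(h\in\g_\rho,\ y\in\g).
\]
Otherwise it is \emph{obstructed}. Both properties are invariant under $G$.
\end{definition}

Thus we ask for a bounded linear extension of the isotropy representation from
$\g_\rho$ to $\g$.

\begin{proposition}\label{extension}
If $\rho\in\g_*$ lies on an integral manifold which is regular, or which is
locally unique at $\rho$, then $\rho$ is unobstructed.
\end{proposition}

\begin{proof}
By Lemma~\ref{basic}(i) we may choose a chart modeled on $\g/\g_\rho$ in which
$\iota(0)=\rho$ and $D\iota(0)\bar y=[y,\rho]$. Consider the bounded bilinear map
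\[
\Pi(x,w)=[x,D\iota(0)w]-D^2\iota(0)(\bar x,w)\in\g_*
\qquad(x\in\g,\ w\in\g/\g_\rho).
\]
It suffices to prove that $\Pi$ takes values in $S_\rho$. Indeed,
$c=D\iota(0)^{-1}\Pi$ is then separately continuous by the closed graph theorem,
hence bounded, and for $h\in\g_\rho$ we have
$\Pi(h,\bar y)=[h,[y,\rho]]=[[h,y],\rho]$.

In the regular case, differentiation of \eqref{V} gives
$\Pi(x,w)=D\iota(0)DV_x(0)w$, as required.

Assume now local uniqueness. Fix $x$ and $w\ne0$, and choose a continuous linear
functional $\ell$ on $\g_*$ with $\ell(D\iota(0)w)=1$. For small $s\in\R$ put
\[
\Phi_s(\nu)=\Ad(u_\nu)\nu,\qquad u_\nu=\exp(s\ell(\nu-\rho)x).
\]
Then $\Phi_s(\rho)=\rho$ and
$D\Phi_s(\nu)\nu'=\Ad(u_\nu)(\nu'+s\ell(\nu')[x,\nu])$. So near $\rho$ the map
$\Phi_s$ is a diffeomorphism, and $D\Phi_s(\nu)$ maps $S_\nu$ onto
$S_{\Phi_s(\nu)}$. Hence $\Phi_s\circ\iota$ is an integral manifold near $0$, and
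$\Phi_s\circ\iota=\iota\circ\varphi_s$ there, with $\varphi_s$ smooth and
$\varphi_s(0)=0$. Differentiating once along $t\mapsto tw$ gives
$D\varphi_s(0)w=w+s\bar x$. Differentiating twice gives
\[
D^2\iota(0)(w,w)+2s[x,D\iota(0)w]+s^2[x,[x,\rho]]
\equiv D^2\iota(0)(w+s\bar x,w+s\bar x)\pmod{S_\rho}.
\]
This holds for all small $s$. Comparing the coefficients of $s$, we get
$\Pi(x,w)\in S_\rho$.
\end{proof}

Our test vectors come from the following computation.

\begin{lemma}\label{test}
Let $\xi_1,\dots,\xi_n$ be orthonormal vectors, let $\pi_k$ be the projection
onto ${\mathbb C}\xi_k$, and let $\tau_k=\|p\xi_k\|^2$. Put
\[
h_k=\ie\pi_k,\qquad y_k=\ie p_+\pi_kp_+,\qquad
f_k(x)=\Tr([\pi_k,p]x)\quad(x\in\g).
\]
Then
\begin{equation}\label{single}
\|y_k-h_k\|_{\res}\le4\sqrt{\tau_k},\qquad
f_k([h_k,y_k])=-2\tau_k(1-\tau_k)^2 .
\end{equation}
For every $I\subseteq\{1,\dots,n\}$ and every choice of signs,
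\begin{equation}\label{sums}
\Bigl\|\sum_{k\in I}\pm y_k\Bigr\|_{\res}\le1,\qquad
\Bigl\|\sum_{k\in I}\pm f_k\Bigr\|_{\g^*}\le
\Bigl(2\sum_{k\in I}\tau_k\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $h_k-y_k=\ie(p\pi_k+p_+\pi_kp)$, which has norm at most $2\sqrt{\tau_k}$.
Its commutator with $p$ is $\ie[p,\pi_k]$, of Hilbert-Schmidt norm at most
$\sqrt{2\tau_k}$. If $0<\tau_k<1$, then in the orthonormal basis obtained by
normalizing $p_+\xi_k$ and $p\xi_k$ we have
\[
[\pi_k,p]=\sqrt{\tau_k(1-\tau_k)}\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
[h_k,y_k]=(1-\tau_k)[\pi_k,p].
\]
If $\tau_k\in\{0,1\}$, then $f_k=0$. This proves \eqref{single}.

Put $A=\sum_I\pm\pi_k$. The operator $\ie p_+Ap_+$ is a contraction commuting
with $p$. Since $[A,p]$ is off-diagonal,
$|\Tr([A,p]x)|\le\|[A,p]\|_2\|[p,x]\|_2$. Finally
$\|[A,p]\|_2^2\le2\|Ap\|_2^2=2\sum_I\tau_k$.
\end{proof}

We shall also use the classical device of extracting a diagonal by averaging
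over signs (compare \cite[Section~1.c]{LT77}). If $T$ is trilinear and
$\varepsilon_k,\varepsilon_k'$ are independent uniform random signs, then
\begin{equation}\label{average}
\sum_kT(u_k,v_k,w_k)={\mathbb E}\,
T\Bigl(\sum_k\varepsilon_ku_k,\sum_k\varepsilon_k'v_k,
\sum_k\varepsilon_k\varepsilon_k'w_k\Bigr).
\end{equation}

Let $\rho\in\g_*$. For each eigenprojection $e$ of $\rho$ belonging to a nonzero
eigenvalue, list with multiplicity the eigenvalues of $epe$ on the
finite-dimensional space $\Ran e$. Denote all the numbers so obtained by
$\tau_j(\rho)\in[0,1]$. They are the squared sines of the principal angles between
these eigenspaces and $\Hc_+$.

\begin{theorem}\label{angles}
Let $\rho\in\g_*$ and assume that
\begin{equation}\label{divergence}
\sum_{\tau_j(\rho)<\epsilon}\tau_j(\rho)=\infty\qquad\text{for every }\epsilon>0.
\end{equation}
Then $\rho$ is obstructed. In particular, no integral manifold through $\rho$ is
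regular or locally unique at $\rho$, and $\rho$ lies on no leaf.
\end{theorem}

\begin{proof}
Suppose that $c$ is as in Definition~\ref{defobs} and has norm at most $C$.
Choose orthonormal eigenvectors $\xi_j$ of $\rho$ with $epe\,\xi_j=\tau_j\xi_j$,
where $e$ is the eigenprojection whose range contains $\xi_j$. Use the notation
of Lemma~\ref{test}. Then $h_j\in\g_\rho$.

Each $f_j$ vanishes on $\g_\rho$. Indeed, $x\in\g_\rho$ commutes with $e$, and
$\pi_j\,epe=epe\,\pi_j=\tau_j\pi_j$, so that
\[
f_j(x)=\Tr(\pi_j\,epe\,x)-\Tr(epe\,\pi_jx)=0.
\]
We may thus regard $f_j$ as a functional on $\g/\g_\rho$, of the same norm.

Since $\bar y_j=\overline{y_j-h_j}$, we have
\[
c(y_j,\bar y_j)=\overline{[h_j,y_j]}+c(y_j-h_j,\overline{y_j-h_j}).
\]
Lemma~\ref{test} now gives
\[
-f_j(c(y_j,\bar y_j))\ge2\tau_j(1-\tau_j)^2-23C\tau_j^{3/2}.
\]
Choose $\epsilon\in(0,1/4]$ with $23C\sqrt\epsilon\le1/2$. For $\tau_j<\epsilon$ the
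right-hand side is at least $\tau_j/2$. Let $I$ be a finite set of such indices
and put $t=\sum_I\tau_j$. By \eqref{average} and \eqref{sums},
\[
\frac t2\le\Bigl|\sum_{j\in I}f_j(c(y_j,\bar y_j))\Bigr|\le C\sqrt{2t}.
\]
Hence $t\le8C^2$ for every $I$, contrary to \eqref{divergence}. The last
assertion follows from Proposition~\ref{extension}.
\end{proof}

\begin{example}\label{example}
Let $(b_k^\pm)_{k\ge1}$ be orthonormal bases of $\Hc_\pm$, and put
\[
\xi_k=\sqrt{1-\tfrac1k}\;b_k^++\sqrt{\tfrac1k}\;b_k^-,\qquad
\rho=\ie\sum_{k\ge1}2^{-k}(\cdot\mid\xi_k)\xi_k .
\]
Then $\rho$ is of trace class and $\tau_k(\rho)=1/k$. So $\rho$ lies on no leaf.
\end{example}

\begin{remark}
Condition \eqref{divergence} has the same form as the condition on the weights
in Rosenthal's spaces $X_p$ \cite{Ro70}. The analogy with those spaces suggested
the example.
\end{remark}

\begin{theorem}\label{main}
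Let $a=\mu+\gamma d\in\tilde\g_*$, and let $\Cc$ be the closure of $\Oc_a$ in
$\tilde\g_*$.
\begin{itemize}
\item[(i)] If $\gamma\ne0$ or $\mu$ has finite rank, then every point of $\Cc$
lies on a symplectic leaf.
\item[(ii)] If $\gamma=0$ and $\mu$ has infinite rank, then there is a dense
$G_\delta$ subset of $\Cc$ whose points are obstructed, and hence lie on no leaf.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i), either all points of $\Cc$ have nonzero level or all have finite
rank. So Theorems \ref{classification} and~\ref{strong} apply.

In case (ii), the points of $\Cc$ are norm limits of unitary conjugates of $\mu$.
They therefore have the same nonzero eigenvalues as $\mu$, with the same
multiplicities, and the corresponding eigenprojections are norm continuous on
$\Cc$. If we list the $\tau_j$ in increasing order within each eigenspace, they
become continuous functions on $\Cc$. Hence the sets
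\[
\Cc_m=\Bigl\{\rho\in\Cc\Bigm|\sum_{\tau_j(\rho)<1/m}\tau_j(\rho)>m\Bigr\}
\qquad(m\ge1)
\]
are open in $\Cc$. The points of their intersection satisfy \eqref{divergence}.
By Baire's theorem it remains to prove that each $\Cc_m$ is dense.

Let $\rho\in\Oc_a$ and $\delta>0$, and put $n=2m^2+1$ and $\tau=1/(2m)$. Choose $n$
distinct nonzero eigenvalues of $\rho$ of modulus less than $\delta$, with
eigenspaces $F_1,\dots,F_n$, and choose unit vectors $\xi_k\in F_k$. Since $\rho$ is
compact, there are orthonormal vectors $\zeta_k^\pm\in\Hc_\pm$, $1\le k\le n$, which
are orthogonal to $F_1,\dots,F_n$ and satisfy $\|\rho\zeta_k^\pm\|<\delta$. Put
\[
\zeta_k=\sqrt{1-\tau}\,\zeta_k^++\sqrt\tau\,\zeta_k^-,\qquad
u=1-\sum_{k=1}^n(\cdot\mid\xi_k-\zeta_k)(\xi_k-\zeta_k).
\]
Then $u\in G$ interchanges $\xi_k$ and $\zeta_k$, and
\[
\|u\rho u^{-1}-\rho\|_1\le2\|(u-1)\rho\|_1\le9n\delta .
\]
The space $uF_k={\mathbb C}\zeta_k\oplus(F_k\ominus{\mathbb C}\xi_k)$ is an
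eigenspace of $u\rho u^{-1}$. As $p\zeta_k$ is orthogonal to $F_k$, the compression of
$p$ to $uF_k$ has the eigenvector $\zeta_k$ with eigenvalue $\tau$. Since
$\tau<1/m$ and $n\tau>m$, we get $u\rho u^{-1}\in\Cc_m$. Now let $\delta\to0$.
\end{proof}

\section{Integral manifolds without regularity assumptions}\label{weak}

In this section we use nothing about an integral manifold except the smoothness
of $\iota$ and the description of its tangent spaces. The bilinear map $c$ is then
not available. We replace it by second derivative estimates obtained by
interpolation. These require a large cluster of eigenvalues which is well
separated from the rest of the spectrum.

For $m\ge2$, let $\Uc_m$ be the set of all $\rho\in\g_*$ for which there exist an
integer $n\ge m$, a spectral projection $e$ of $\rho$ of rank $n$, and a real
polynomial $g(t)=\sum_{j\ge1}c_jt^j$ such that, with $\sigma=n^{-1/2}$,
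\begin{equation}\label{cluster}
\sum_j|c_j|m^j\le n^3,\qquad \|g(-\ie\rho)-e\|_2<n^{-2},\qquad
\|e(p-\sigma)e\|_2<n^{-2}.
\end{equation}

\begin{lemma}\label{residual}
The set $\Rc_0=\bigcap_m\Uc_m$ is residual in $\g_*$, and its points satisfy
\eqref{divergence}.
\end{lemma}

\begin{proof}
Fix $m$ and a finite-rank operator $F\in\g_*$; such operators are dense. Given
$n$, choose orthonormal vectors $\zeta_k^\pm\in\Hc_\pm\cap\Ker F$, $1\le k\le n$. Let
$e$ be the projection onto the span of the vectors
$\sqrt{1-\sigma}\,\zeta_k^++\sqrt\sigma\,\zeta_k^-$, so that $epe=\sigma e$. Put
$\rho_n=F+\ie n^{-2}e$. Then $\|\rho_n-F\|_1=1/n$.

Let $P$ be the monic polynomial whose roots are the nonzero eigenvalues of
$-\ie F$. For large $n$ put $g(t)=n^2tP(t)/P(n^{-2})$. Then $g(-\ie\rho_n)=e$. The
degree of $g$ is fixed and its coefficients are $O(n^2)$, so the first condition
in \eqref{cluster} holds for large $n$. If $\rho$ is close to $\rho_n$, then
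$g(-\ie\rho)$ is close to $e$ in $\Sg_2$. So is its spectral projection for
$(1/2,\infty)$, which has rank $n$ and is a spectral projection of $\rho$. Thus
$\rho_n$ is an interior point of $\Uc_m$, and the interior of $\Uc_m$ is dense.

If \eqref{cluster} holds, then $e$ annihilates $\Ker\rho$, because $g(0)=0$. So $e$
is a sum of eigenprojections for nonzero eigenvalues, and $n$ of the numbers
$\tau_j(\rho)$ are within $n^{-2}$ of $n^{-1/2}$. For $\rho\in\Rc_0$ this happens with
arbitrarily large $n$, which gives \eqref{divergence}.
\end{proof}

Call a point of an integral manifold in $\g_*$ \emph{tame} if it lies in a chart
for which there is a constant $C$ with the following property. For every point $v$
of the chart and every vector $w$ of the model space there is $x\in\g$ with
\begin{equation}\label{tame}
D\iota(v)w=[x,\iota(v)],\qquad\|x\|_{\res}\le C\|w\|.
\end{equation}

\begin{lemma}\label{baire}
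The tame points form a dense open subset of any integral manifold in $\g_*$.
\end{lemma}

\begin{proof}
In a chart, let $A_C$ be the set of points $v$ at which \eqref{tame} can be solved
for every $w$. By Lemma~\ref{basic}(i), the sets $A_C$ with $C\in{\mathbb N}$ cover
the chart. They are closed. Indeed, let $v_k\to v$ with $v_k\in A_C$, fix $w$, and
let $x_k$ solve \eqref{tame} at $v_k$. A subsequence of $(x_k)$ converges in the weak
operator topology. The norm $\|\cdot\|_{\res}$ is lower semicontinuous for that
topology, and $\iota(v_k)\to\iota(v)$ in norm, so the limit solves \eqref{tame} at $v$.
By Baire's theorem, the union of the interiors of the $A_C$ is dense.
\end{proof}

We need the following elementary inequality of Landau-Kolmogorov type.

\begin{lemma}\label{landau}
Let $\phi$ be a $C^k$ function from $[0,1)$ to a Banach space, where $k\ge2$. If
$\|\phi\|\le A$ and $\|\phi^{(k)}\|\le B$, then
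\[
\|\phi'(0)\|\le K_k(A/\delta+B\delta^{k-1})\qquad(0<\delta<1),
\]
where $K_k$ depends only on $k$.
\end{lemma}

\begin{proof}
By the Hahn-Banach theorem we may assume that $\phi$ is real valued. Its Taylor
polynomial of degree $k-1$ at $0$ is bounded by $A+B\delta^k$ on $[0,\delta]$. Rescale
to $[0,1]$ and use the equivalence of norms on the polynomials of degree less than
$k$.
\end{proof}

\begin{proposition}\label{key}
If $v_0$ is a tame point of an integral manifold $(N,\iota)$ in $\g_*$, then
$\iota(v_0)\notin\Rc_0$.
\end{proposition}

\begin{proof}
Suppose that $\rho=\iota(v_0)\in\Rc_0$. After shrinking and rescaling a chart, we may
assume that $v_0=0$, that $\iota$ is defined on the open unit ball of a Banach space,
and that \eqref{tame} holds there. We may also assume that $\iota$ and its derivatives
of order at most $50$, regarded as maps into $\Sg_2$, are bounded there by some
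$M\ge1$.

Take $m\ge2M$, and let $n,e,g,\sigma$ be as in \eqref{cluster}. The constants implied by
$O(\cdot)$ will be independent of $m,n,e,g$. Define
\[
Z(v)=g(-\ie\iota(v))\in\Sg_2,\qquad Y(v)=Z(v)(p-\sigma)Z(v)\in\Sg_1,\qquad z=Z(0).
\]
For a multilinear map with operator values, $\|\cdot\|$, $\|\cdot\|_2$ and
$\|\cdot\|_1$ indicate which norm is used on the values.

\smallskip\noindent\emph{Step 1: high derivatives.}
For $0\le k\le50$, the product rule gives
$\|D^kZ\|_2\le\sum_j|c_j|j^kM^j$. Since $m\ge2M$, it follows that
\begin{equation}\label{high}
\|D^kZ\|_2=O(n^3),\qquad\|D^kY\|_1=O(n^6).
\end{equation}

\noindent\emph{Step 2: first derivatives.}
If $w$ and $x$ are related at $v$ by \eqref{tame}, then at that point
\begin{gather*}
DZ\,w=[x,Z],\qquad D(pZ)\,w=[x,pZ]+[p,x]Z,\\
DY\,w=[x,Y]+Z[p,x]Z.
\end{gather*}
By \eqref{cluster} we have $\|z\|=O(1)$, $\|pz\|_2=O(n^{1/4})$ and $\|Y(0)\|_1=O(1)$.
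Apply Gronwall's inequality along rays from $0$. The first identity gives
$\|Z\|=O(1)$ on the ball, and the second then gives $\|pZ\|_2=O(n^{1/4})$. Since
$[p,x]=p[p,x]+[p,x]p$ and $Z$ is self-adjoint,
\[
\|Z[p,x]Z\|_1\le2\|pZ\|_2\,\|[p,x]\|_2\,\|Z\|=O(n^{1/4})\|w\|.
\]
The third identity now gives $\|Y\|_1=O(n^{1/4})$. Therefore, on the whole ball,
\begin{equation}\label{first}
\|DZ\|=O(1),\qquad\|DY\|_1=O(n^{1/4}).
\end{equation}

\noindent\emph{Step 3: second derivatives.}
For unit vectors $w,w'$, apply Lemma~\ref{landau} with $k=49$ and $\delta=n^{-1/8}$ to
the functions $t\mapsto DZ(tw)w'$ and $t\mapsto DY(tw)w'$. By \eqref{high} and
\eqref{first},
\begin{equation}\label{second}
\|D^2Z(0)\|=O(n^{1/8}),\qquad\|D^2Y(0)\|_1=O(n^{3/8}).
\end{equation}

\noindent\emph{Step 4: the upper bound.}
Choose an orthonormal basis $\xi_1,\dots,\xi_n$ of $\Ran e$ consisting of eigenvectors
of $\rho$, and use the notation of Lemma~\ref{test}. Then $\tau_k=\sigma+O(n^{-2})$ and
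$h_k\in\g_\rho$. Put $w_k=V_{y_k}(0)=V_{y_k-h_k}(0)$. By Lemmas \ref{basic}(i)
and~\ref{test},
\[
\|w_k\|=O(n^{-1/4}),\qquad\Bigl\|\sum_k\pm w_k\Bigr\|=O(1).
\]
Apply \eqref{average} to the form $(w,w',A)\mapsto\Tr(D^2Y(0)(w,w')A)$ and the triples
$(w_k,w_k,\pi_k)$. Since $\|\sum\pm\pi_k\|\le1$, we obtain from \eqref{second} that
\begin{equation}\label{upper}
\sum_{k=1}^n\bigl(D^2Y(0)(w_k,w_k)\xi_k\mid\xi_k\bigr)=O(n^{3/8}).
\end{equation}

\noindent\emph{Step 5: evaluation of the same sum.}
Put $Z_k'=DZ(0)w_k=[y_k,z]$ and $Z_k''=D^2Z(0)(w_k,w_k)$. These operators are
self-adjoint, and
\[
D^2Y(0)(w_k,w_k)=Z_k''(p-\sigma)z+z(p-\sigma)Z_k''+2Z_k'(p-\sigma)Z_k'.
\]
We have $\|Z_k''\|=O(n^{-3/8})$ by \eqref{second}, and
$\|(p-\sigma)z\xi_k\|=O(n^{-1/4})$ by \eqref{cluster}. So the first two terms contribute
$O(n^{-5/8})$ to the $k$-th summand in \eqref{upper}.

For the third term, note that $y_k\xi_k=\ie(1-\tau_k)p_+\xi_k$ and
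$(1-e)p_+\xi_k=-(1-e)(p-\sigma)\xi_k$. Using \eqref{cluster} again, we get
\[
Z_k'\xi_k=(1-e)y_k\xi_k+O(n^{-2})=-\ie(1-\sigma)(p-\sigma)\xi_k+O(n^{-2}).
\]
Moreover
\[
\bigl((p-\sigma)^3\xi_k\mid\xi_k\bigr)
=\tau_k(1-\sigma)^3-(1-\tau_k)\sigma^3=\sigma+O(\sigma^2).
\]
Hence the third term contributes $2n^{-1/2}+O(n^{-1})$. The sum in \eqref{upper}
therefore equals $2n^{1/2}+O(n^{3/8})$. Since $n\ge m$ and $m$ is arbitrarily large, this
contradicts \eqref{upper}.
\end{proof}

\begin{theorem}\label{noreg}
There is a $G$-invariant residual set $\Rc\subseteq(\ug_{\res})_*$ with the following
properties.
\begin{itemize}
\item[(i)] Every point of $\Rc$ is obstructed, and hence lies on no leaf.
\item[(ii)] For every integral manifold $(N,\iota)$, the set $\iota^{-1}(\Rc)$ is nowhere
dense in $N$.
\end{itemize}
In particular, if $\rho\in\Rc$, then no nonempty subset of $\Oc_\rho$ is the image of an
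integral manifold.
\end{theorem}

\begin{proof}
Let $\Rc$ be the union of the orbits that meet $\Rc_0$. It is residual, and (i) holds,
by Lemma~\ref{residual} and Theorem~\ref{angles}. For (ii) we may assume that $N$ has
level zero. If $u\in G$, then $(N,\Ad(u)\circ\iota)$ is an integral manifold with the same
tame points as $(N,\iota)$. By Proposition~\ref{key}, no tame point is mapped into $\Rc$.
Lemma~\ref{baire} concludes the proof.
\end{proof}

\begin{remark}\label{open}
In \cite{Pe12} a distribution is called integrable as soon as some integral manifold
passes through each point. We have not decided whether $(\ug_{\res})_*$ has this bare
existence property. By Theorem~\ref{noreg} and Proposition~\ref{extension}, an integral
manifold through $\rho\in\Rc$ would be neither regular nor locally unique at $\rho$, and a
dense open subset of it would lie outside $\Oc_\rho$.
\end{remark}

\section{Some pathological properties of the isotropy groups}\label{pat}

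\subsection{A coset space that is not a smooth homogeneous space}
Let $H$ be a closed subgroup of a Banach Lie group $K$ which is a Lie group in the
induced topology. The space $K/H$ is a manifold if the Lie algebra of $H$ is
complemented, and also if $H$ is normal \cite{GN03}. In the opposite direction, An and
Neeb \cite[Corollary~4.3]{AN09} deduced the Lie property of a closed subgroup from a
suitable manifold structure on its coset space. The next result shows that the Lie
property does not in general provide such a structure.

\begin{corollary}\label{coset}
Let $\rho\in\g_*$ be obstructed, for instance the operator of Example~\ref{example}. Then
$G_\rho$ is a Banach Lie group in the topology induced by $G$, and its Lie algebra
$\g_\rho$ is not complemented in $\g$. There is no Banach manifold structure on $G/G_\rho$
for which the action of $G$ is smooth and the quotient map has surjective differential at
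the identity.
\end{corollary}

\begin{proof}
As in Lemma~\ref{split}, the logarithm identifies $G_\rho$ near the identity with a
neighborhood of $0$ in $\g_\rho$. That lemma and Proposition~\ref{extension} show that
$\g_\rho$ is not complemented.

Suppose that such a manifold structure exists, and let $F$ be the quotient map followed
by a chart at the base point. If $DF(1)x=0$, then by equivariance the curve
$t\mapsto e^{tx}G_\rho$ has zero velocity everywhere, so $x\in\g_\rho$. Thus $DF(1)$
identifies $\g/\g_\rho$ with the model space. The bounded bilinear map
\[
\beta(x,y)=\partial_s\partial_tF(e^{sx}e^{ty})\big|_{s=t=0}
\]
vanishes for $y\in\g_\rho$. For $h\in\g_\rho$ we have
$F(e^{sh}e^{ty})=F(e^{sh}e^{ty}e^{-sh})$, whence $\beta(h,y)=DF(1)[h,y]$. So
$c(x,\bar y)=\beta(x,y)$ satisfies Definition~\ref{defobs}, a contradiction.
\end{proof}

\subsection{The condition on the angles is sharp}
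For the family of operators to which Example~\ref{example} belongs, Theorem~\ref{angles}
has a converse.

\begin{proposition}\label{sharp}
Let $(b_k^\pm)_{k\ge1}$ be orthonormal bases of $\Hc_\pm$, let $\theta_k\in[0,\pi/4]$, and
let $(\lambda_k)$ be an absolutely summable sequence of distinct nonzero real numbers. Put
\[
\xi_k=\cos\theta_k\,b_k^++\sin\theta_k\,b_k^-,\qquad
\rho=\ie\sum_k\lambda_k(\cdot\mid\xi_k)\xi_k .
\]
The following assertions are equivalent:
\begin{itemize}
\item[(i)] $\g_\rho$ is complemented in $\g$;
\item[(ii)] $\rho$ lies on a leaf;
\item[(iii)] $\sum_{\theta_k<\epsilon}\theta_k^2<\infty$ for some $\epsilon>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Lemma~\ref{split} gives (i)$\Rightarrow$(ii), and Theorem~\ref{angles} gives
(ii)$\Rightarrow$(iii). Assume (iii). After conjugation by a unitary operator in
$1+\Sg_2$, each $\theta_k$ is either $0$ or at least $\epsilon$. Identify $\Hc$ with
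$\ell^2\oplus\ell^2$ by means of the vectors $\xi_k$ and
$\eta_k=-\sin\theta_k\,b_k^++\cos\theta_k\,b_k^-$. Then
\[
p=\begin{pmatrix}S^2&SC\\SC&C^2\end{pmatrix},\qquad
S={\rm diag}(\sin\theta_k),\quad C={\rm diag}(\cos\theta_k).
\]
The elements of $\g_\rho$ are the operators $\alpha\oplus X\in\g$ with $\alpha$ diagonal.

Let $r$ be the support projection of $S$ and put $r'=1-r$. For $x=(x_{ij})\in\g$ define
\[
Q_0x=\alpha\oplus(\alpha r+r'x_{22}r'),
\]
where $\alpha$ is the diagonal of $x_{11}$. This operator commutes with $p$ and with $\rho$,
so $Q_0$ is a bounded projection of $\g$ onto a subspace $\hg_0$ of $\g_\rho$.

If $x\in\g_\rho$, then $x-Q_0x=0\oplus T$ with $r'Tr'=0$. The off-diagonal entries of
$[p,0\oplus T]$ are $SCT$ and $-TSC$, and $SC$ is bounded below on $\Ran r$. Hence
\[
\|T\|_2\le\|rT\|_2+\|Tr\|_2\le{\rm const}\,\|[p,0\oplus T]\|_2 .
\]
It follows that $\g_\rho=\hg_0\oplus\hg_2$, where
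\[
\hg_2=\{0\oplus T\mid T=-T^*\in\Sg_2,\ r'Tr'=0\},
\]
and that $x\mapsto[p,x]$ maps $\hg_2$ isomorphically onto a closed real subspace of $\Sg_2$.
For $x\in\g$, define $Q_2x\in\hg_2$ by requiring $[p,Q_2x]$ to be the real orthogonal
projection of $[p,x]$ onto that subspace. Then $Q_2$ vanishes on $\hg_0$ and $Q_0$ vanishes
on $\hg_2$. So $Q_0+Q_2$ is a bounded projection of $\g$ onto $\g_\rho$.
\end{proof}

\end{document}
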